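\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Poset associative operads]{Poset associative operads: realization,
Koszulity, and dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label={\it (\roman*)}}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Hca}{\mathcal{H}}
\newcommand{\Gca}{\mathcal{G}}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\Sfr}{\mathfrak{s}}
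\newcommand{\Tfr}{\mathfrak{t}}
\newcommand{\Op}{{\star}}
\newcommand{\OpD}{{\bar\star}}
\newcommand{\Ord}{\preccurlyeq}
\newcommand{\Up}[1]{\langle #1 \rangle}
\newcommand{\Red}{\operatorname{red}}
\newcommand{\Ev}{\operatorname{ev}}

\begin{document}

\begin{abstract}
Giraudo attached a nonsymmetric binary quadratic operad $\As(\Qca)$ to each
finite poset $\Qca$. He proved that it is Koszul when $\Qca$ is a forest, and
that its Koszul dual comes from another poset $\Qca^\perp$ when $\Qca$ is a thin
forest. We treat arbitrary finite posets. We first realize $\As(\Qca)$ on
Schröder trees labeled by connected order filters. This describes the free
algebras and shows that the Hilbert series is always algebraic. We deduce that
$\As(\Qca)$ is Koszul if and only if $\Qca$ is a forest: for every other poset,
the Ginzburg--Kapranov identity fails in arity five. Finally, we prove that
$\As(\Pca)^!$ and $\As(\Qca)$ are isomorphic if and only if $\Pca$ is a thin
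forest and $\Qca$ is isomorphic to $\Pca^\perp$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A family of quadratic operads indexed by combinatorial objects raises three
problems: to describe its members, to decide which of them are Koszul, and to
decide which are Koszul dual to one another. A convergent quadratic rewrite rule
solves the first problem and proves Koszulity~\cite{DK10,Hof10}. However, the
failure of one such rule does not disprove Koszulity. The usual obstruction is
the identity of Ginzburg and Kapranov between the Hilbert series of a Koszul
operad and of its dual~\cite{GK94} (see also~\cite{DMR20}), and using it
requires knowing dimensions by other means.
\medskip

Giraudo~\cite{Gir16} introduced such a family. The operad $\As(\Qca)$ has one
associative product for each element of a finite poset $\Qca$, and when two
products with comparable indices are composed, the smaller one absorbs the
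larger. For forest posets, he obtained Koszulity and a realization on
alternating Schröder trees. His main theorem concerns the smaller class of thin
forests, on which he defined an involution $\perp$ satisfying
$\As(\Pca)^! \cong \As(\Pca^\perp)$. He left open the description of the free
algebras for a general poset and the search for a necessary condition for
Koszulity. Both questions reappear in~\cite{Gir17}, and we know of no later
progress on them.
\medskip

This paper solves the three problems for all finite posets (see
Table~\ref{tab:results}). In particular, it answers both questions and turns the
duality theorem of~\cite{Gir16} into a classification of all dual pairs.
\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
Property & In~\cite{Gir16} & Here & Statement \\ \hline \hline
Realization, free algebras & Forests & All posets
  & Theorem~\ref{thm:realization} \\ \hline
Hilbert series & Forests & All posets
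  & Proposition~\ref{prop:hilbert} \\ \hline
Koszulity & If forest & Iff forest
  & Theorem~\ref{thm:koszul} \\ \hline
Dual comes from a poset & If thin forest & Iff thin forest
  & Theorem~\ref{thm:duality}
\end{tabular}
\bigskip
\caption{Previous and present results on the operads $\As(\Qca)$. In the last
line, the poset giving the dual is moreover unique up to isomorphism.}
\label{tab:results}
\end{table}

Beyond forests, two incomparable elements may have a common upper bound. The two
corresponding products satisfy no common quadratic relation, but they can move
past each other as soon as a third product, comparable to one of them, is next
to them. The effect then spreads through the tree. We describe exactly how far
it spreads, and the regions that it reaches become the nonbinary nodes of our
realization.
\medskip

Several of our tools have precedents. The contraction of labeled Schröder trees
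extends the one used for forests in~\cite{Gir16}. Flips of colored
triangulations, under other rules, are studied in~\cite{EL06,BBVX24}. Reducing
Koszulity to forbidden substructures by retracts is a known method for
commutative algebras~\cite{OHH00,LMMP24}. Lemma~\ref{lem:arrangement} is an
elementary relative of the fact that a Stanley--Reisner ring determines its
simplicial complex~\cite{BG96}.
\medskip

Section~\ref{sec:prelim} gathers the definitions and the known results that we
use. Section~\ref{sec:realization} contains the realization.
Section~\ref{sec:koszul} applies it to a poset with three elements and derives
the characterization of Koszulity. Section~\ref{sec:duality}, which depends only
on Section~\ref{sec:prelim}, classifies the dual pairs.
\bigskip

{\it Conventions and notation.}
We work over a field $\K$ of characteristic zero. Posets are finite and operads
are nonsymmetric. We write $\# S$ for the cardinality of a set $S$, and $[t^n] f$
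for the coefficient of $t^n$ in a series $f$. The Hilbert series of an operad
$\Oca$ is $\Hca_\Oca(t) := \sum_{n \geq 1} \dim \Oca(n)\, t^n$. Our reference for
operads is~\cite{LV12}.

\section{Preliminary definitions and lemmas} \label{sec:prelim}
We fix here our vocabulary on posets and recall the operads $\As(\Qca)$ and the
bar construction.

\subsection{Filters and forests}
Let $(\Qca, \Ord)$ be a poset. Its {\em comparability graph} $\Gamma(\Qca)$
joins any two distinct comparable elements.

\subsubsection{Connected filters}
A {\em filter} is a subset $F$ of $\Qca$ that is closed upward. We denote by
$\mu(F)$ its number of minimal elements, and call it {\em connected} if it is
nonempty and $\Gamma(F)$ is connected. If $M$ is a set, a multiset, or a word of
elements of $\Qca$, then $\Up{M}$ is the smallest filter containing its
elements. The filters $\Up{a}$, $a \in \Qca$, are {\em principal}.
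\medskip

Two elements $a$ and $c$ are {\em linked} if $\Up{a} \cap \Up{c} \ne \emptyset$.
A {\em listing} of a nonempty multiset $M$ is an enumeration $m_1, \dots, m_r$
of $M$ in which each $m_j$, $j \geq 2$, is linked to an earlier term.

\begin{Lemma} \label{lem:listing}
A nonempty multiset $M$ has a listing if and only if $\Up{M}$ is connected. In
this case, every listing of a submultiset of $M$ can be continued to a listing
of $M$.
\end{Lemma}
\begin{proof}
Given a listing, $\Up{M}$ is the union of the connected sets $\Up{m_j}$, each of
which meets the union of the previous ones. Hence it is connected. If a listing
of $M' \subsetneq M$ cannot be continued by one term, then $\Up{M'}$ and
$\Up{M \setminus M'}$ are disjoint nonempty filters. No element of the one is
comparable to an element of the other, so $\Up{M}$ is not connected.
\end{proof}

\subsubsection{Forests and thin forests}
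Let $\Lambda$ be the poset on $\{1, 2, 3\}$ whose only strict relations are
$1 \prec 3$ and $2 \prec 3$. A poset is a {\em forest} if it has no induced
subposet isomorphic to $\Lambda$, that is, if the elements below any given
element form a chain. In a forest, linked elements are comparable and connected
filters are principal.
\medskip

A forest is {\em thin} if no induced subposet is the disjoint union of two
chains with two elements. Thin forests are the posets built from the empty one
by repeatedly adding an isolated element or a least element. Exchanging these
two operations in the construction of $\Pca$ gives a thin forest
$\Pca^\perp$~\cite[Section~4.1]{Gir16}, and $\Gamma(\Pca^\perp)$ is the
complement of $\Gamma(\Pca)$. The next lemma is classical
(compare~\cite{Wol62}).

\begin{Lemma} \label{lem:forest_graph}
Let $\Qca$ be a forest. Then $\Gamma(\Qca)$ has no induced cycle of length four,
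and any forest $\Qca'$ with $\Gamma(\Qca') \cong \Gamma(\Qca)$ is isomorphic to
$\Qca$.
\end{Lemma}
\begin{proof}
In a cycle of length four, the two neighbors of an element that is maximal among
the four lie below it. They are thus comparable, and the cycle is not induced.

For the second claim, we argue by induction on $\#\Qca$ and may assume both
forests connected. Each has then a least element, adjacent to all other
vertices. Exchanging two vertices with this property is a graph automorphism, so
some graph isomorphism matches the least elements. Remove them and apply the
induction hypothesis.
\end{proof}

\subsection{Operads and homology}

\subsubsection{Poset associative operads}
The operad $\As(\Qca)$ is generated by binary elements $\Op_a$, $a \in \Qca$,
subject to
\begin{equation} \label{equ:relations}
\Op_a \circ_i \Op_b = \Op_{\min(a, b)} \circ_1 \Op_{\min(a, b)},
\qquad i \in \{1, 2\}, \quad a \text{ and } b \text{ comparable},
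\end{equation}
where $a = b$ is allowed. By~\cite[Proposition~3.3.1]{Gir16}, its Koszul dual
$\As(\Qca)^!$ is generated by binary elements $\OpD_a$, $a \in \Qca$, subject to
\begin{equation} \label{equ:dual_relations}
\OpD_c \circ_1 \OpD_d = \OpD_c \circ_2 \OpD_d = 0
\quad (c \text{ and } d \text{ incomparable}),
\qquad \rho_a^1 = \rho_a^2 \quad (a \in \Qca),
\end{equation}
where
\begin{equation}
\rho_a^i := \OpD_a \circ_i \OpD_a
+ \sum_{a \prec b} \left(\OpD_a \circ_i \OpD_b + \OpD_b \circ_i \OpD_a\right).
\end{equation}
We shall use the following results, which are Theorems~3.1.5 and~4.2.2
of~\cite{Gir16}.

\begin{Theorem}[Giraudo] \label{thm:giraudo}
If $\Qca$ is a forest, then $\As(\Qca)$ is Koszul. If $\Pca$ is a thin forest,
then $\As(\Pca)^! \cong \As(\Pca^\perp)$.
\end{Theorem}

\subsubsection{Bar construction}
A {\em Schröder tree} is a planar rooted tree whose internal nodes have at least
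two children. Let $\Oca$ be a finitely generated binary quadratic operad. In
degree $k$ and arity $n$, its bar construction $B_k(\Oca)(n)$ is spanned by the
Schröder trees with $n$ leaves and $k$ internal nodes, a node with $r$ children
being decorated by an element of $\Oca(r)$. The differential $d$ is the signed
sum of the contractions of internal edges. Its homology $H_k(\Oca)(n)$ is
functorial in $\Oca$. We recall from~\cite[Chapter~7]{LV12} that
\begin{equation} \label{equ:top_homology}
\dim H_{n - 1}(\Oca)(n) = \dim \Oca^!(n),
\end{equation}
and that $\Oca$ is Koszul if and only if $H_k(\Oca)(n) = 0$ for all $k < n - 1$.
A Koszul operad satisfies the identity~\cite{GK94}
\begin{equation} \label{equ:gk}
\Hca_\Oca\left(-\Hca_{\Oca^!}(-t)\right) = t.
\end{equation}

\section{From arbitrary posets to Schröder trees} \label{sec:realization}
In this section, $\Qca$ is any poset. We first identify the classes of monomials
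in which the products mix freely. We then show that every monomial splits
canonically into such pieces and single generators.

\subsection{Labeled triangulations}
Relations~\eqref{equ:relations} do not depend on the position of the root, so it
is convenient to replace trees by polygons.

\subsubsection{Moves}
We identify a convex polygon $X$ with its cyclically ordered set of vertices,
and call $\# X - 2$ its {\em degree}. Schröder trees with $n \geq 2$ leaves
correspond to dissections of a polygon of degree $n - 1$ with one side marked as
the root. A node with $r$ children corresponds to a cell of degree $r - 1$, and
grafting corresponds to gluing along a side. The {\em ear} at a vertex $v$ is the
triangle formed by $v$ and its two neighbors.
\medskip

A {\em $\Qca$-triangulation} is a triangulation whose triangles are labeled by
elements of $\Qca$. A {\em move} takes two adjacent triangles with comparable
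labels. It replaces them by either triangulation of their union, with any two
comparable labels having the same minimum as before. Two $\Qca$-triangulations
are {\em equivalent} if they are connected by moves. Since
Relations~\eqref{equ:relations} are equalities between monomials, the
equivalence classes in degree $n - 1$ form a basis of $\As(\Qca)(n)$. Note that
moves preserve the filter generated by the labels.

\subsubsection{Admissible words}
A word $w = a_1 \dots a_k$ on $\Qca$ is {\em admissible} if $k \geq 2$, the
letters $a_1$ and $a_2$ are comparable, and each later letter is linked to a
letter preceding it. A $\Qca$-triangulation has {\em type} $w$ if its triangles
can be ordered as $t_1, \dots, t_k$ so that $t_j$ has label $a_j$ and, for
$j \geq 2$, shares a side with an earlier triangle. Then
$t_1 \cup \dots \cup t_j$ is a polygon for every $j$, and $t_k$ is an ear. Any
triangle of any triangulation can serve as the first term of such an ordering.

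\begin{Lemma} \label{lem:ears}
Let $w$ be an admissible word of length $k$ and $X$ be a polygon of degree $k$.
\begin{enumerate}
\item All $\Qca$-triangulations of $X$ of type $w$ lie in one equivalence class,
denoted by $[w]_X$.
\item For every $u \in \Up{w}$ and every vertex $v$ of $X$, some member of
$[w]_X$ contains the ear at $v$, labeled by $u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $k$. For $k = 2$, both claims follow from the definition of
a move. Let $k \geq 3$ and write $w = w'b$. For a vertex $v$, let $E_v$ be the
set of $\Qca$-triangulations of $X$ made of the ear at $v$, labeled by $b$, and
of a member of $[w']_{X \setminus \{v\}}$. The members of $E_v$ are equivalent
to one another, and every triangulation of type $w$ lies in some $E_v$.

Let $p, v, q, r$ be four consecutive vertices, and choose
$c \in \Up{b} \cap \Up{w'}$. By induction, some $S \in [w']_{X \setminus \{v\}}$
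contains the ear $pqr$ with label $c$. Let $T$ be the corresponding member of
$E_v$. Its triangles $pvq$ and $pqr$ have labels $b \Ord c$. A move replaces them
by $vqr$, labeled by $b$, and $pvr$, labeled by $c$. The resulting triangulation
of $X \setminus \{q\}$ is obtained from $S$ by renaming $q$ as $v$. This renaming
preserves the cyclic order, so it carries $[w']_{X \setminus \{v\}}$ to
$[w']_{X \setminus \{q\}}$. Hence $T$ is equivalent to a member of $E_q$. Going
around the polygon proves (i).

For (ii), assume first that $b \Ord u$. A move on $T$ changes the labels $b$ and
$c$ of $pvq$ and $pqr$ into $u$ and $b$, as required. Otherwise
$u \in \Up{w'}$. The ear of $X \setminus \{r\}$ at $v$ is still $pvq$, so by
induction it occurs with label $u$ in some member of $E_r$.
\end{proof}

\begin{Lemma} \label{lem:filter_class}
Let $X$ be a polygon of degree $k \geq 2$.
\begin{enumerate}
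\item The filters $\Up{w}$, for $w$ admissible of length $k$, are exactly the
connected filters $F$ with $\mu(F) \leq k - 1$. Given such an $F$, one can choose
$w$ beginning with any prescribed minimal element of $F$.
\item The class $[w]_X$ depends only on $\Up{w}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For admissible words of equal length, write $w \equiv w'$ if they define the same
class. This implies $\Up{w} = \Up{w'}$. We first establish three rules.
\smallskip

{\it Rule 1. If $w_1 \equiv w_1'$ and $w_1 w_2$ is admissible, then $w_1' w_2$ is
admissible and $w_1 w_2 \equiv w_1' w_2$.} Indeed, admissibility of the
continuation depends only on $\Up{w_1}$, and the moves can be performed inside
the polygon formed by the first triangles.
\smallskip

{\it Rule 2. We have $ab \equiv ba \equiv aa$ and $aab \equiv aab'$ whenever
$a \Ord b$ and $a \Ord b'$. We have $aac \equiv cca$ whenever $a$ and $c$ are
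linked.} The first equivalences are single moves. For the last one, let $u$ be a
common upper bound of $a$ and $c$. Three triangles in a row labeled by $a, u, c$
form a triangulation of both types $auc$ and $cua$. Hence, with Rule~1,
$aac \equiv auc \equiv cua \equiv cca$.
\smallskip

{\it Rule 3. Two admissible words with the same first two letters and the same
multiset of letters are equivalent.} Suppose first that $w_1$, $w_1 bc$, and
$w_1 cb$ are admissible. Attaching triangles labeled by $b$ and $c$ to two
different sides of a triangulation of type $w_1$ shows that
$w_1 bc \equiv w_1 cb$. Now let $w$ and $w'$ be as in the rule and agree in their
first $j \geq 2$ letters, and let $c$ be the next letter of $w'$. Move a later
occurrence of $c$ in $w$ to position $j + 1$ by adjacent transpositions. All
intermediate words are admissible, because $c$ is linked to one of the first $j$
letters. By the previous case and Rule~1, they are equivalent. Iterating turns
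$w$ into $w'$.
\smallskip

Every listing $m_1, \dots, m_{k - 1}$ of a multiset $M$ gives an admissible word
$m_1 m_1 m_2 \dots m_{k - 1}$, generating the filter $\Up{M}$. By Rules~1 and~2,
every admissible word of length $k$ is equivalent to one of these. Moreover, a
multiset $M$ generates a filter $F$ if and only if it consists of one copy of
each minimal element of $F$, together with an arbitrary multiset $R$ of elements
of $F$. With Lemma~\ref{lem:listing}, this proves (i).

By Rule~3, the class of $m_1 m_1 m_2 \dots m_{k - 1}$ depends only on $M$ and
$m_1$. If $a$ and $c$ are distinct linked elements of $M$, then
Lemma~\ref{lem:listing} gives a listing $a, c, m_3, \dots$ of $M$, and
$c, a, m_3, \dots$ is also a listing. These two give the same class by Rules~1
and~2. As any two elements of $M$ are joined by a sequence of links in $M$, the
class depends only on $M$.

Finally, let $b \in R$, and let $b' \in F$ be comparable to $b$. Choose a minimal
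element $a$ of $F$ below both, and a listing of $M$ beginning with $a, b$. Since
$aab \equiv aab'$, Rule~1 shows that replacing $b$ by $b'$ in $R$ does not change
the class. As $F$ is connected, the class does not depend on $R$. This proves
(ii).
\end{proof}

If $X$ has degree $k \geq 2$ and $F$ is a connected filter with
$\mu(F) \leq k - 1$, we write $[F]_X$ for the class given by
Lemma~\ref{lem:filter_class}. If $X$ is a triangle and $F = \Up{a}$, the class
$[F]_X$ consists of $X$ labeled by $a$.

\begin{Lemma} \label{lem:gluing}
Let $X$ and $Y$ be polygons glued along a side, and let $F$ and $G$ be filters
for which $[F]_X$ and $[G]_Y$ are defined. Assume either that $X$ and $Y$ are
triangles and one of $F$, $G$ contains the other, or that $X$ is not a triangle
and $F \cap G \ne \emptyset$. Then $[F \cup G]_{X \cup Y}$ is defined and
contains the union of any member of $[F]_X$ with any member of $[G]_Y$.
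\end{Lemma}
\begin{proof}
The first case is immediate. In the second, choose an admissible word $w$
representing $[F]_X$. Choose also a word $w'$ representing $[G]_Y$ whose first
letter lies below an element of $F \cap G$. This is possible by
Lemma~\ref{lem:filter_class} (if $Y$ is a triangle, $w'$ has one letter). Then
$ww'$ is admissible and generates $F \cup G$. Take a triangulation of $X$ of type
$w$, and one of $Y$ of type $w'$ whose first triangle contains the common side.
Their union has type $ww'$. Any other choice of members of $[F]_X$ and $[G]_Y$
gives an equivalent union.
\end{proof}

\subsection{Realization and dimensions}

\subsubsection{Filter trees}
A {\em $\Qca$-filter tree} is a Schröder tree whose internal nodes are labeled by
connected filters of $\Qca$, so that
\begin{itemize}
\item the label of a binary node is principal;
\item the label $F$ of a node with $r \geq 3$ children satisfies
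$\mu(F) \leq r - 2$.
\end{itemize}
An edge between two internal nodes labeled by $F$ and $G$ is {\em contractible}
if either
\begin{itemize}
\item both nodes are binary, and $F \subseteq G$ or $G \subseteq F$; or
\item at least one of the nodes is not binary, and $F \cap G \ne \emptyset$.
\end{itemize}
Contracting it merges the two nodes into a node labeled by $F \cup G$. By
Lemma~\ref{lem:gluing}, the result is again a $\Qca$-filter tree. A tree with no
contractible edge is {\em reduced}.

\begin{Lemma} \label{lem:confluence}
All maximal sequences of contractions starting from a $\Qca$-filter tree $\Tfr$
end at the same reduced tree, denoted by $\Red(\Tfr)$.
\end{Lemma}
\begin{proof}
Contractions decrease the number of nodes. Let $e$ and $e'$ be distinct
contractible edges. The labels at the ends of $e$ intersect. If $e'$ shares an
end with $e$, contracting $e'$ makes this end nonbinary and can only enlarge its
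label. Otherwise, the ends of $e$ are unchanged. In both cases $e$ stays
contractible. Contracting $e$ and $e'$ in either order gives the same tree, and
Newman's lemma~\cite{New42} applies.
\end{proof}

\subsubsection{Realization}

\begin{Theorem} \label{thm:realization}
Let $\Qca$ be any finite poset. Then $\As(\Qca)(n)$ has a basis indexed by the
reduced $\Qca$-filter trees with $n$ leaves. In this basis, $\Op_a$ is the binary
corolla labeled by $\Up{a}$, and $\Sfr \circ_i \Tfr$ is the reduction of the tree
obtained by grafting $\Tfr$ on the $i$th leaf of $\Sfr$.
\end{Theorem}
\begin{proof}
The case $n = 1$ is trivial. For $n \geq 2$, view a filter tree $\Tfr$ as a
dissection, and fill each cell $X$, of label $F$, with a member of $[F]_X$. The
class $\Ev(\Tfr)$ of the resulting $\Qca$-triangulation does not depend on the
choices. The map $\Ev$ sends grafting to partial composition, and it is invariant
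under contractions by Lemma~\ref{lem:gluing}. It remains to prove that $\Ev$ is a
bijection from reduced trees to equivalence classes.

By reading each label $a$ as $\Up{a}$, a $\Qca$-triangulation $T$ is itself a
binary filter tree. Its class is $\Ev(T) = \Ev(\Red(T))$, which proves
surjectivity.

Suppose that $T$ and $T'$ differ by a move. In both, the diagonal of the
quadrilateral concerned is contractible, and its contraction gives the same
filter tree. By Lemma~\ref{lem:confluence}, $\Red$ is therefore constant on
equivalence classes. Now let $\Tfr$ be reduced, and let $T \in \Ev(\Tfr)$ be
obtained by filling each nontriangular cell with a triangulation of admissible
type. In such a cell, we can merge $t_1$ with $t_2$, since their labels are
comparable. We can then absorb $t_3, t_4, \dots$ in turn, since the label of each
is linked to an earlier one. These contractions lead from $T$ to $\Tfr$, so
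$\Red(T) = \Tfr$. Thus $\Ev(\Tfr)$ determines $\Tfr$.
\end{proof}

Consequently, the free $\As(\Qca)$-algebra on a set $S$ has as a basis the
reduced $\Qca$-filter trees with leaves labeled by $S$. The product $\Op_a$ of
two such trees is obtained by attaching them to a binary root labeled by $\Up{a}$
and reducing.
\medskip

When $\Qca$ is a forest, all labels are principal and the two conditions for
contractibility coincide. We then recover the alternating Schröder trees
of~\cite[Theorem~3.2.5]{Gir16}. For $\Lambda$, the tree
$\Op_3 \circ_1 (\Op_1 \circ_2 \Op_2)$ shows the difference. The edge between the
nodes $\Op_1$ and $\Op_2$ is not contractible at first, but it becomes so after
the other edge is contracted. The reduction is the corolla with four leaves
labeled by the nonprincipal filter $\{1, 2, 3\}$.

\subsubsection{Dimensions}

\begin{Proposition} \label{prop:hilbert}
Let $\Qca$ be any finite poset, and let $F$ and $G$ range over its connected
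filters. Then
\begin{equation}
\Hca_{\As(\Qca)}(t) = t + \sum_{a \in \Qca} U_a + \sum_F W_F,
\end{equation}
where the $U_a$ and $W_F$ are the unique series without constant term satisfying
\begin{equation}
U_a = \Bigl(t + \sum_{\substack{b \text{ incomparable} \\ \text{to } a}} U_b
+ \sum_{G \cap \Up{a} = \emptyset} W_G\Bigr)^2,
\qquad
W_F = \frac{S_F^{\,\mu(F) + 2}}{1 - S_F},
\end{equation}
with
\begin{equation}
S_F := t + \sum_{\Up{b} \cap F = \emptyset} U_b
+ \sum_{G \cap F = \emptyset} W_G.
\end{equation}
In particular, $\Hca_{\As(\Qca)}(t)$ is algebraic.
\end{Proposition}
\begin{proof}
Let $U_a$ count the reduced trees whose root is binary with label $\Up{a}$, and
let $W_F$ count those whose root is nonbinary with label $F$. The equations
express that the subtrees of the root are reduced, that no edge at the root is
contractible, and that a nonbinary root has at least $\mu(F) + 2$ children. Their
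right-hand sides are rational functions of $t$ and of the unknowns, without
constant or linear terms. Hence the Jacobian of the system at the origin is the
identity, and the solution is unique and algebraic.
\end{proof}

For instance, the connected filters of $\Lambda$ are the three principal ones and
$\Lambda$ itself, and all of them contain $3$. A reduced tree with a nonbinary
node is thus a corolla. A reduced binary tree with two internal nodes or more is
labeled alternately by $\Up{1}$ and $\Up{2}$. For $n \geq 4$, the dimension of
$\As(\Lambda)(n)$ is therefore $\frac{2}{n}\binom{2n - 2}{n - 1} + 4$, and
\begin{equation} \label{equ:series_lambda}
\Hca_{\As(\Lambda)}(t) = t + 3t^2 + 7t^3 + 14t^4 + 32t^5 + 88t^6 + \cdots.
\end{equation}

\section{Forest posets and Koszulity} \label{sec:koszul}
We show that $\As(\Lambda)$ has a homology class obstructing Koszulity, and that
this class survives in $\As(\Qca)$ whenever $\Qca$ is not a forest.

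\subsection{An obstruction in arity five}
Let $\Gca_\Qca(t)$ be the series without constant term defined by
$\Hca_{\As(\Qca)}(-\Gca_\Qca(-t)) = t$, and set
\begin{equation}
\delta(\Qca) := \dim \As(\Qca)^!(5) - [t^5]\, \Gca_\Qca(t).
\end{equation}

\subsubsection{Homological interpretation}

\begin{Lemma} \label{lem:defect}
For any poset $\Qca$, we have $\delta(\Qca) = \dim H_3(\As(\Qca))(5)$.
\end{Lemma}
\begin{proof}
Put $\Oca := \As(\Qca)$ and $h_k := \dim H_k(\Oca)(5)$. Decomposing trees at the
root shows that the series
$E(t) := t + \sum_{n \geq 2} \sum_{k \geq 1} (-1)^k \dim B_k(\Oca)(n)\, t^n$
satisfies $E = t - \sum_{r \geq 2} \dim \Oca(r)\, E^r$. Hence
$\Hca_\Oca(E) = t$ and $E(t) = -\Gca_\Qca(-t)$. Taking Euler characteristics,
\begin{equation}
[t^5]\, \Gca_\Qca(t) = -h_1 + h_2 - h_3 + h_4.
\end{equation}
By~\eqref{equ:top_homology}, it suffices to check that $h_1 = h_2 = 0$.

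We have $h_1 = 0$ because $\Oca$ is generated in arity two. The vanishing of
$h_2$ is a standard consequence of quadraticity, which can be seen as follows.
Cutting a $\Qca$-triangulation $T$ of the hexagon along one of its diagonals $e$
gives an element $T_e$ of $B_2(\Oca)(5)$, whose sign we choose so that $dT_e$ is
the class of $T$. These elements span $B_2(\Oca)(5)$. Cutting along two diagonals
$e$ and $e'$ gives a chain with boundary $\pm(T_e - T_{e'})$. If $T'$ is obtained
from $T$ by a move, then $T_e = T'_e$ for either diagonal $e$ not involved in the
move. So, modulo boundaries, $T_e$ depends only on the class of $T$. The map
$B_2(\Oca)(5)/dB_3(\Oca)(5) \to \Oca(5)$ is therefore injective, and $h_2 = 0$.
\end{proof}

\subsubsection{The smallest poset that is not a forest}

\begin{Proposition} \label{prop:lambda}
We have $\delta(\Lambda) \geq 1$.
\end{Proposition}
\begin{proof}
By~\eqref{equ:series_lambda}, the series $\Gca := \Gca_\Lambda$ satisfies
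$\Gca \equiv t + 3\Gca^2 - 7\Gca^3 + 14\Gca^4 - 32\Gca^5$ modulo $t^6$. This
gives $\Gca = t + 3t^2 + 11t^3 + 44t^4 + \cdots$ and then
\begin{equation}
[t^5]\, \Gca = 3 \cdot 154 - 7 \cdot 60 + 14 \cdot 12 - 32 = 178.
\end{equation}

Let $\mathcal{D} := \As(\Lambda)^!$. Relations~\eqref{equ:dual_relations} say
that $\OpD_3$, $\OpD_1 + \OpD_3$, and $\OpD_2 + \OpD_3$ are associative, and that
all partial compositions of $\OpD_1$ with $\OpD_2$, in either order, vanish. Let
$I_1$ and $I_2$ be the ideals generated by $\OpD_1$ and $\OpD_2$ respectively.
Each $\mathcal{D}/I_j$ is generated by two associative products with no other
relation, so it is the operad of an antichain with two elements. By
Theorem~\ref{thm:realization}, its dimension in arity five is twice the number
$45$ of Schröder trees with five leaves. Moreover, $\mathcal{D}/(I_1 + I_2)$ is
the associative operad. Hence
\begin{equation}
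\dim \mathcal{D}(5) \geq \dim \left(\mathcal{D}/(I_1 \cap I_2)\right)(5)
= 90 + 90 - 1 = 179. \qedhere
\end{equation}
\end{proof}

\subsection{Characterization of Koszulity}

\subsubsection{A retraction}
The poset $\Lambda$ need not be a retract of a poset containing it. The next
lemma gets around this by sending some generators to zero.

\begin{Lemma} \label{lem:retract}
If $\Qca$ is not a forest, there are operad morphisms
$\iota : \As(\Lambda) \to \As(\Qca)$ and $\pi : \As(\Qca) \to \As(\Lambda)$ such
that $\pi \iota$ is the identity.
\end{Lemma}
\begin{proof}
Choose incomparable elements $a$ and $b$ with a common upper bound $c$. Let
$\iota$ send $\Op_1, \Op_2, \Op_3$ to $\Op_a, \Op_b, \Op_c$. This
respects~\eqref{equ:relations}. For $q \in \Qca$, set
\begin{equation}
\pi(\Op_q) :=
\begin{cases}
\Op_3 & \text{if } q \in \Up{a} \cap \Up{b}, \\
\Op_1 & \text{if } q \in \Up{a} \setminus \Up{b}, \\
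\Op_2 & \text{if } q \in \Up{b} \setminus \Up{a}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
Let $p \Ord q$. Both sides of each relation~\eqref{equ:relations} attached to
this pair contain $\Op_p$, so they are sent to zero if $\pi(\Op_p) = 0$.
Otherwise, $\pi(\Op_p) = \Op_i$ and $\pi(\Op_q) = \Op_j$ with $i \Ord j$ in
$\Lambda$, and the relation is sent to a relation of $\As(\Lambda)$. Thus $\pi$
is a morphism, and $\pi\iota$ fixes the generators.
\end{proof}

\subsubsection{Koszulity}

\begin{Theorem} \label{thm:koszul}
For a finite poset $\Qca$, the following are equivalent:
\begin{enumerate}
\item $\Qca$ is a forest;
\item $\As(\Qca)$ is Koszul;
\item $\Hca_{\As(\Qca)}\bigl(-\Hca_{\As(\Qca)^!}(-t)\bigr) \equiv t$ modulo
$t^6$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Theorem~\ref{thm:giraudo} shows that (i) implies (ii), and~\eqref{equ:gk} shows
that (ii) implies (iii). If (iii) holds, then $\Hca_{\As(\Qca)^!}$ and
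$\Gca_\Qca$ agree modulo $t^6$, so $\delta(\Qca) = 0$. On the other hand, if
$\Qca$ is not a forest, Lemma~\ref{lem:retract} and functoriality make
$H_3(\As(\Lambda))(5)$ a direct summand of $H_3(\As(\Qca))(5)$. By
Lemma~\ref{lem:defect} and Proposition~\ref{prop:lambda}, we then have
$\delta(\Qca) \geq \delta(\Lambda) \geq 1$. Hence (iii) implies (i).
\end{proof}

\section{Thin forest posets and dual pairs} \label{sec:duality}
An isomorphism $\As(\Pca)^! \cong \As(\Qca)$ may involve any linear change of
generators. We control it by means of two invariants. The first forces both
posets to be forests, and the second recovers their comparability graphs.

\subsection{Two invariants}
For an element $x$ of arity two of $\As(\Qca)$ or of $\As(\Pca)^!$, we write
$x_a$ for the coefficient of $\Op_a$ or of $\OpD_a$ in $x$. For a filter $F$ of
$\Pca$, we set $\OpD_F := \sum_{a \in F} \OpD_a$.

\subsubsection{Reassociation spaces}
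Let $\Oca$ be an operad and $x \in \Oca(2)$. Let $N(x)$ be the space of all
$y \in \Oca(2)$ such that $x \circ_1 y$ is a linear combination of elements
$x' \circ_2 y'$ with $x', y' \in \Oca(2)$. Any operad isomorphism $\phi$ sends
$N(x)$ onto $N(\phi(x))$.

\begin{Lemma} \label{lem:spaces}
Let $\Pca$ and $\Qca$ be posets.
\begin{enumerate}
\item In $\As(\Qca)$, every $N(x)$ is spanned by a subset of the generators
$\Op_a$.
\item In $\As(\Pca)^!$, if $F$ is a connected filter, then $N(\OpD_F)$ is spanned
by $\OpD_F$ and by the $\OpD_c$ such that $\Up{c} \cap F = \emptyset$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The space $\As(\Qca)(3)$ has a basis made of the $\Op_a \circ_2 \Op_a$ and of the
$\Op_c \circ_i \Op_d$ with $c$ and $d$ incomparable. So $y \in N(x)$ if and only
if $x_c y_d = 0$ for all incomparable $c$ and $d$. This proves (i).

By~\eqref{equ:dual_relations}, the quotient of $\As(\Pca)^!(3)$ by the span of
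the $x' \circ_2 y'$ is the space with basis the $\OpD_a \circ_1 \OpD_b$, for $a$
and $b$ comparable, modulo the $\rho_a^1$. Each of these monomials occurs in
exactly one $\rho_a^1$. So $y \in N(x)$ if and only if
\begin{equation}
x_a y_a = x_a y_b = x_b y_a \qquad \text{for all } a \prec b.
\end{equation}
For $x = \OpD_F$, this condition reads $y_a = y_b$ if $a \in F$, it reads
$y_a = 0$ if $a \notin F$ and $b \in F$, and it is void if $b \notin F$. Since
$F$ is connected, (ii) follows.
\end{proof}

\begin{Proposition} \label{prop:both_forests}
If $\As(\Pca)^! \cong \As(\Qca)$, then $\Pca$ and $\Qca$ are forests.
\end{Proposition}
\begin{proof}
Let $V := \As(\Pca)^!(2)$, let $m$ be a maximal element of $\Pca$, and let
$D := \{a \in \Pca : a \prec m\}$. By Lemma~\ref{lem:spaces} applied to the
filter $\{m\}$, the space $N_0 := N(\OpD_m)$ is spanned by the $\OpD_c$ with
$c \notin D$. Thus $V/N_0$ has the basis $(\OpD_a)_{a \in D}$.

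Let $A$ be a nonempty antichain of $D$. The filter $F := \Up{A}$ of $\Pca$ is
connected, since $m$ lies above all elements of $A$. Moreover, $\Up{c}$ meets $F$
for every $c \in D$. By Lemma~\ref{lem:spaces}, the image of $N(\OpD_F)$ in
$V/N_0$ is the line spanned by $\sum_{a \in F \cap D} \OpD_a$. As $A$ is the set
of minimal elements of $F \cap D$, distinct antichains give distinct lines.

On the other hand, the isomorphism and Lemma~\ref{lem:spaces}(i) provide a basis
of $V$ in which all the $N(x)$, including $N_0$, are coordinate subspaces. In the
induced basis of $V/N_0$, our lines are coordinate axes, so there are at most
$\# D$ of them. The singletons already give $\# D$ antichains. Hence $D$ has no
other nonempty antichain and is a chain. This holds for every maximal $m$, so
$\Pca$ is a forest.

Taking Koszul duals gives $\As(\Qca)^! \cong \As(\Pca)$, so $\Qca$ is a forest as
well.
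\end{proof}

\subsubsection{Associative elements}
An element $x$ of arity two is {\em associative} if $x \circ_1 x = x \circ_2 x$.
The first part of the next lemma is~\cite[Proposition~2.2.2]{Gir16}, and the
basis in its second part comes from~\cite[Section~3.3.2]{Gir16}.

\begin{Lemma} \label{lem:associative}
Let $\Qca$ be a poset and $\Pca$ be a forest.
\begin{enumerate}
\item An element of $\As(\Qca)(2)$ is associative if and only if its support in
the basis $(\Op_a)_{a \in \Qca}$ is a chain.
\item An element of $\As(\Pca)^!(2)$ is associative if and only if its support in
the basis $(\OpD_{\Up{a}})_{a \in \Pca}$ is an antichain.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $\As(\Qca)$, the element $x \circ_1 x - x \circ_2 x$ is the sum of the
$x_c x_d\, (\Op_c \circ_1 \Op_d - \Op_c \circ_2 \Op_d)$ over incomparable $c$ and
$d$, which gives (i).

The $\OpD_{\Up{a}}$ form a basis by triangularity.
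By~\eqref{equ:dual_relations}, an element $x$ of $\As(\Pca)^!(2)$ is associative
if and only if $x_a x_b = x_a^2$ for all $a \prec b$. This says that
$\{a : x_a \ne 0\}$ is a filter and that $x_a$ is constant on each of its
connected components. Equivalently, $x$ is a linear combination of elements
$\OpD_F$ with pairwise disjoint connected filters $F$. In a forest, these filters
are principal, and $\Up{a}$ and $\Up{b}$ are disjoint exactly when $a$ and $b$
are incomparable.
\end{proof}

\begin{Lemma} \label{lem:arrangement}
Let $\mathcal{A}$ and $\mathcal{B}$ be nonempty families of subsets of finite
sets $I$ and $J$, such that within each family no member contains another.
Suppose that a linear isomorphism $\K^I \to \K^J$ maps
$\bigcup_{A \in \mathcal{A}} \K^A$ onto $\bigcup_{B \in \mathcal{B}} \K^B$. Then
some bijection $I \to J$ maps $\mathcal{A}$ onto $\mathcal{B}$.
\end{Lemma}
\begin{proof}
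Since $\K$ is infinite, a subspace contained in a finite union of subspaces lies
in one of them. So the $\K^A$ are the maximal subspaces contained in their union,
and likewise for the $\K^B$. The isomorphism thus induces a bijection
$\mathcal{A} \to \mathcal{B}$ preserving the cardinalities of all intersections,
and $\# I = \# J$. By inclusion-exclusion, for each subfamily, the number of
points lying in exactly the members of this subfamily is the same on both sides.
Matching these points gives the bijection.
\end{proof}

\subsection{Classification of dual pairs}

\begin{Theorem} \label{thm:duality}
Let $\Pca$ and $\Qca$ be finite posets. Then $\As(\Pca)^! \cong \As(\Qca)$ if and
only if $\Pca$ is a thin forest and $\Qca \cong \Pca^\perp$.
\end{Theorem}
\begin{proof}
The condition is sufficient by Theorem~\ref{thm:giraudo}. Conversely, assume that
$\As(\Pca)^! \cong \As(\Qca)$. By Proposition~\ref{prop:both_forests}, both
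posets are forests. The isomorphism preserves associative elements. By
Lemmas~\ref{lem:associative} and~\ref{lem:arrangement}, there is thus a bijection
$\Pca \to \Qca$ sending the maximal antichains of $\Pca$ onto the maximal chains
of $\Qca$. In other words, $\Gamma(\Qca)$ is isomorphic to the complement of
$\Gamma(\Pca)$.

If an induced subposet of $\Pca$ were the disjoint union of two chains with two
elements, it would give an induced cycle of length four in $\Gamma(\Qca)$. This
is excluded by Lemma~\ref{lem:forest_graph}, so $\Pca$ is thin. The forests
$\Qca$ and $\Pca^\perp$ now have isomorphic comparability graphs, and the same
lemma shows that they are isomorphic.
\end{proof}

Thus the thin forests form the largest class of finite posets on which $\As$ is
closed under Koszul duality. Moreover, $\As(\Qca)$ is isomorphic to its own
Koszul dual if and only if $\#\Qca \leq 1$. Indeed, if $\Qca$ is a thin forest
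with at least two elements, exactly one of $\Qca$ and $\Qca^\perp$ has a least
element.

\section*{Conclusion and open questions}
The operad $\As(\Qca)$ now has an explicit basis and composition for every finite
poset. It is Koszul exactly for forests, and its Koszul dual belongs to the same
family exactly for thin forests. Two further questions are not settled here.
\medskip

The first is to find a basis and the Hilbert series of $\As(\Qca)^!$ when $\Qca$
is not a forest. By Theorem~\ref{thm:koszul}, this series is never obtained by
inverting the one of Proposition~\ref{prop:hilbert}.
\medskip

The second is to decide when two posets give isomorphic operads. For forests,
Lemmas~\ref{lem:associative}(i), \ref{lem:arrangement},
and~\ref{lem:forest_graph} show that the operad determines the poset. This fails
in general. Let $\Qca_1$ be $\Lambda$ with a least element $0$ added, let
$\Qca_2$ be $\Lambda$ with a greatest element $4$ added, and put
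$z := \Op_4 - \Op_3$ in $\As(\Qca_2)$. Then $z$ is associative, and its partial
compositions with $\Op_1$, $\Op_2$, and $\Op_3$ vanish. Hence $\Op_0 \mapsto z$
and $\Op_a \mapsto \Op_a + z$, for $a \in \Lambda$, define a morphism
$\As(\Qca_1) \to \As(\Qca_2)$. It is bijective in arity two and the two spaces of
relations have the same dimension, so it is an isomorphism.

\end{document}
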